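\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, booktabs, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\title{\textbf{The Reach of a Random Variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}

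\begin{document}
\maketitle

\begin{abstract}
\noindent
The reach of a real algebraic variety measures its smallest Voronoi cell.
We determine it for complete intersections of random forms of degree $d\geq 3$.
Up to a power of the number of variables, the reach equals $d^{-1/2}D^{-1/4}$,
where $D$ is the Euclidean distance degree. After an explicit rescaling it
converges to a Rayleigh law, in every positive dimension and every codimension,
as soon as the degree or the number of variables tends to infinity.
\end{abstract}

\section{Introduction}

Let $X$ be a compact smooth variety in a Euclidean space. The \emph{Voronoi cell}
$\Vor_X(x)$ is the set of points that have $x$ as a nearest point on $X$.
It lies in the normal space at $x$. For a normal vector $v$, the point $x+v$ belongs
to the cell if and only if $2\langle v,x'-x\rangle\leq |x'-x|^2$ for all $x'\in X$.
So the largest normal ball around $x$ inside the cell has radius
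\begin{equation}\label{eq:federer}
r_X(x)\,=\,\inf_{x'\in X\setminus\{x\}} r(x,x'),
\qquad\text{where}\qquad
r(x,x')\,=\,\frac{|x'-x|^2}{2\dist(x'-x,\,T_xX)} .
\end{equation}
By Federer \cite[Theorem 4.18]{Fed}, the infimum of $r_X(x)$ over $x\in X$ is the
\emph{reach} of $X$, that is, the distance from $X$ to its medial axis.

We ask how large the reach of a typical variety is. Fix $d\geq 3$ and $1\leq c\leq n-1$.
Let $f=(f_1,\ldots,f_c)$ be independent \emph{Kostlan forms} of degree $d$ in $n+1$ variables.
These are the centered Gaussian forms with $\EE f_i(x)f_i(x')=\langle x,x'\rangle^d$.
Our variety is
$$ X\,\,=\,\,\bigl\{\,x\in\RR^{n+1}\,:\,|x|=1,\ f_1(x)=\cdots=f_c(x)=0\,\bigr\}. $$
Almost surely it is smooth of dimension $n-c$, or empty. The empty set has infinite reach.
The following two examples are special cases of our main theorem.

\begin{example}[Plane curves]\label{ex:curves}
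Let $n=2$ and $c=1$. The natural length scale of a Kostlan curve is $d^{-1/2}$.
Its reach is much smaller, because somewhere the curve comes close to having a node.
We shall prove that
$$ \lim_{d\to\infty}\PP\Bigl(\reach(X)>\frac{t}{d}\Bigr)
\,\,=\,\,\exp\Bigl(-\Bigl(\frac74+\frac{11}{2\pi}\Bigr)\,t^2\Bigr). $$
For any fixed $n$ and $c$, the reach has order $d^{-(n+2)/4}$.
\end{example}

\begin{example}[Cubics in many variables]
Let $c=1$ and $d=3$, and let $n$ tend to infinity. Now the reach has order $n^{-1}2^{-n/4}$.
After rescaling, it has the same limit distribution as in Example~\ref{ex:curves}.
\end{example}

Cifuentes, Ranestad, Sturmfels and Weinstein \cite{CRSW} studied the algebraic boundaries
of Voronoi cells as a step in metric algebraic geometry. One of their motivations is that the
reach governs how densely a variety must be sampled in order to recover its homology \cite{NSW}.
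Algebraic degrees describe the equations satisfied by such metric quantities.
For sampling, one needs to know their size. We show that an algebraic degree
predicts the size of the reach. Recall that a square Kostlan system has on average as many
real zeros as the square root of its B\'ezout number \cite{SS}.
The reach obeys a fourth root law, in which the B\'ezout number is replaced by the
Euclidean distance degree $D$ of \cite{DHOST}.

Lower bounds for the reach in terms of a condition number are due to Cucker, Krick and Shub
\cite{CKS}, to B\"urgisser, Cucker and Lairez \cite{BCL}, and to La Valle and Tonelli-Cueto
\cite{LT}. Tail bounds for condition numbers, as in \cite{CKMW,LT}, turn these into
probabilistic statements. Such bounds are linear in the distance from $f$ to the discriminant,
and this limits them to about $D^{-1/2}$; see Remark~\ref{rem:disc}.
For finite sets of zeros, limit laws for the smallest separation were found by
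Feng, G\"otze and Yao \cite{FGY}, Feng and Yao \cite{FY}, and Michelen and Yakir \cite{MY}.
The paper \cite{AKTW} treats the reach in a different model, where a fixed manifold is embedded
at random in a large sphere. To our knowledge, the order of magnitude of the reach
was not known for random real varieties of positive dimension, even for plane curves.

Our proof borrows from the theory of spin glasses. Critical points are counted with random
matrices, as in \cite{ABC,Fyo}. The analysis of pairs of critical points goes back to Subag
\cite{Sub}. Subag and Zeitouni \cite{SZ2} obtained a sharp second moment in the bulk for one
form of fixed degree $d\geq 32$. We need such an estimate for all $d\geq 3$ and any number of forms,
and we derive it from hypercontractivity. The idea of producing a Poisson limit from a small
independent perturbation comes from Liggett \cite{Lig}. It was applied to critical values in \cite{SZ1}.

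Section~\ref{s:2} states the results and works out examples.
Section~\ref{s:3} collects estimates for random symmetric matrices.
In Section~\ref{s:4} we show that small Voronoi cells sit on thin quadratic necks,
and we prove a tail bound for all $n,c,d$. Section~\ref{s:5} counts these necks.
The limit law is proved in Section~\ref{s:6}.

\section{The Fourth Root Law}\label{s:2}

Throughout, $K$ is an absolute constant whose value may change from line to line.
We write $a\asymp b$ if $a/K\leq b\leq Ka$. We set $k=n-c+1$. This is the dimension of the cone over $X$.

Let $B_k$ be a GOE matrix of size $k$. Its entries on and above the diagonal are independent
centered Gaussians, of variance $2$ on the diagonal and $1$ above it.
We write $\|B\|$ for the operator norm, and $\lambda_+(B)$ for the smallest positive eigenvalue,
with $\lambda_+(B)=\infty$ if there is none. Define
$$ \gamma_k\,=\,2^{(k+1)/2}\,\Gamma\Bigl(\frac{k+1}{2}\Bigr),
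\qquad
a_k\,=\,\frac{1}{\gamma_k}\,\EE\Bigl[\,\frac{\|B_k\|^2\,|\det B_k|}{\lambda_+(B_k)}\,\Bigr], $$
$$ V\,=\,d^{(c-1)/2}(d-1)^{k/2}\,\frac{\sqrt{\pi}\;\Gamma(\frac n2+1)}{\Gamma(\frac k2+1)\,\Gamma(\frac c2)},
\qquad
\Lambda\,=\,a_k\sqrt{d(d-1)}\;V. $$
Here is our main result.

\begin{theorem}\label{thm:main}
Consider any sequence of triples $(n,c,d)$ with $d\geq 3$ and $1\leq c\leq n-1$,
such that $n+d\to\infty$. Then, for every $t>0$,
$$ \PP\bigl(\sqrt{\Lambda}\cdot\reach(X)>t\bigr)\,\,\longrightarrow\,\,e^{-t^2}. $$
\end{theorem}

No relation between the three parameters is required.
Our second result involves no limit.

\begin{theorem}\label{thm:tail}
For all $d\geq 3$, all $1\leq c\leq n-1$ and all $0<t\leq 1$, we have
$$ \PP\bigl(\sqrt{\Lambda}\cdot\reach(X)\leq t\bigr)\,\,\leq\,\,\bigl(n\log(d/t)\bigr)^{K}\,t^2 . $$
In particular, $\EE\reach(X)^{-s}$ is finite for $0<s<2$.
\end{theorem}

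By \cite[Section 2]{DHOST}, the Euclidean distance degree of the complex cone $\{f=0\}$ is
$$ D\,\,=\,\,d^{\,c}\,\sum_{j=0}^{n-c}\binom{j+c-1}{j}(d-1)^j . $$

\begin{corollary}[Fourth root law]
We have $\Lambda\asymp n^{3/4}c^{1/4}k^{5/4}\,d\sqrt{D}$. Hence, as $n+d\to\infty$,
the ratio of $\,\reach(X)$ to $\,n^{-3/8}c^{-1/8}k^{-5/8}\,d^{-1/2}D^{-1/4}\,$
is bounded away from zero and infinity in probability.
\end{corollary}

\begin{proof}
Each summand in $D$ is at least twice the previous one. Therefore
$D\asymp\binom{n-1}{c-1}d^{c-1}(d-1)^{k}$. Stirling's formula gives
$V^2\asymp D\,(n/k)^{3/2}c^{1/2}$. Lemma~\ref{lem:border} gives $a_k\asymp k^2$.
\end{proof}

\begin{table}[htb]
\centering
\begin{tabular}{l|ccc}
\toprule
variety & limit & order of $D$ & order of the reach\\
\midrule
plane curve & $d\to\infty$ & $d^2$ & $d^{-1}$\\
curve or surface in $3$-space & $d\to\infty$ & $d^3$ & $d^{-5/4}$\\
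cubic hypersurface & $n\to\infty$ & $2^n$ & $n^{-1}\,2^{-n/4}$\\
curve cut out by $n-1$ cubics & $n\to\infty$ & $n\,3^n$ & $n^{-3/4}\,3^{-n/4}$\\
\bottomrule
\end{tabular}
\caption{The reach for four families of random varieties.}
\end{table}

\begin{example}[The constant for curves]
Let $k=2$. The eigenvalues of $B_2$ are $R(\cos\phi\pm\sin\phi)$, where $R$ and $\phi$ are
the length and the polar angle of a standard Gaussian vector in $\RR^3$.
We have $\EE R^3=8\sqrt{2/\pi}$ and $\gamma_2=\sqrt{2\pi}$. Averaging over the sign of $B_2$ gives
$$ a_2\,=\,\frac4\pi\int_0^{\pi/2}(\cos\phi+\sin\phi)^2\bigl(\sin\phi+\max(\cos\phi,\sin\phi)\bigr)\sin\phi\,d\phi
\,=\,\frac74+\frac{11}{2\pi}. $$
For plane curves, $\Lambda\sim a_2d^2$. This is Example~\ref{ex:curves}.
For space curves, $\Lambda\sim\frac{3}{16}(7\pi+22)\,d^{5/2}$.
\end{example}

\section{Random Symmetric Matrices}\label{s:3}

We write $\sigma(\cdot)$ for the smallest singular value, $\|\cdot\|_{L^j}$ for norms of random
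variables, and $B-z$ for $B-zI$. For a symmetric matrix $S$ put
$$ \omega(S)\,=\,\max_{|v|\leq1}v^TSv-\min_{|v|\leq 1}v^TSv . $$
This is a norm, and $\|S\|\leq\omega(S)\leq2\|S\|$. We apply it to the adjugate matrix, and we set
$$ w(B)\,=\,\tfrac12\,\|B\|^2\,\omega(\adj B). $$
If $B$ is invertible, then $\omega(\adj B)=|\det B|\,(1/\lambda_+(B)+1/\lambda_+(-B))$.
Hence $\EE\, w(B_k)=a_k\gamma_k$. Note also that $\gamma_k\asymp(k+1)^{-1/4}\sqrt{k!}$.

We use two classical facts about the eigenvalues $\lambda_i$ of $B_k$; see \cite{Meh}.
First, their joint density gives the following identity. Here $h\geq 0$ is symmetric in its last $k-1$ arguments:
\begin{equation}\label{eq:palm}
\EE\sum_i h\bigl(\lambda_i;(\lambda_j)_{j\neq i}\bigr)
\,=\,\frac{1}{\sqrt2\,\gamma_{k-1}}\int_\RR e^{-z^2/4}\,
\EE\bigl[\,|\det(B_{k-1}-z)|\;h(z;\mathrm{spec}\,B_{k-1})\bigr]\,dz .
\end{equation}
Second, the correlation functions of the spectrum of $\sqrt{k}\,B_k$ converge locally uniformly
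as $k\to\infty$. The first limit is the constant $1/\pi$, and the second is positive off the diagonal.
Together with \eqref{eq:palm}, this shows that $\EE|\det B_k|\asymp\sqrt k\,\gamma_k$.

\begin{lemma}\label{lem:goe}
Let $k\geq1$, $z\in\CC$ and $s>0$.
\begin{itemize}
\item[(a)] $\|\det(B_k-z)\|_{L^2}\leq(k+1)^{3/4}\sqrt{k!}\;e^{\sqrt k|z|}$, and $\,\PP(\sigma(B_k)\leq s)\leq Kks$.
\item[(b)] $\EE\,\omega(\adj B_k)\asymp k\gamma_k$, and $\,\|\omega(\adj B_k)\|_{L^2}\leq Kk^{3/2}\gamma_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v_k=\EE(\det B_k)^2/k!$. Rotate the off-diagonal part of the first row onto a
coordinate axis, and expand the determinant. This gives $kv_k=2v_{k-1}+(k+1)v_{k-2}$, with $v_0=1$ and $v_1=2$.
By induction, $v_k\leq(k+1)^{3/2}$. Now expand $\det(B_k-z)$ in principal minors, and use
$\binom kj\sqrt{(k-j)!}\leq\sqrt{k!}\,k^{j/2}/j!$. This proves the first bound.
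The second follows from the first and \eqref{eq:palm} when $s\leq k^{-1/2}$, and it is trivial otherwise.

(b) For the $L^2$ bound, apply (a) to $\|\adj B\|\leq\sqrt k\,|\det(B-\mathrm{i}/\sqrt k)|$. Next,
$$ \frac{|\det B_k|}{\lambda_+(B_k)}\,\,\leq\,\,\sqrt k\,|\det B_k|
\,+\sum_{i\,:\,0<\lambda_i<k^{-1/2}}\ \prod_{j\neq i}|\lambda_j| . $$
By \eqref{eq:palm}, Cauchy--Schwarz and (a), the sum has expectation at most
$Kk\,(k-1)!/\gamma_{k-1}\asymp k\gamma_k$. This proves the upper bound on the mean.

For the lower bound, weight the law of $B_k$ by $|\det B_k|$. By \eqref{eq:palm}, the spectrum
is then distributed as the remaining eigenvalues of $B_{k+1}$, given an eigenvalue at $0$.
Let $Y$ be the number of eigenvalues in $(0,k^{-1/2})$. The convergence of the first three correlation
functions gives $\EE Y\geq1/K$ and $\EE Y^2\leq K$ under the weighted law.
So $\lambda_+\leq k^{-1/2}$ has weighted probability at least $1/K$, and
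$\EE\,\omega(\adj B_k)\geq\sqrt k\,\EE|\det B_k|/K$.
\end{proof}

The next lemma says that the first row of the matrix has little influence on $w$.
For $k\geq2$, $\alpha\in\RR$ and $g\in\RR^{k-1}$, consider the random matrix
$$ B(\alpha,g)\,=\,\begin{pmatrix}\alpha&g^T\\ g&B_{k-1}\end{pmatrix}. $$

\begin{lemma}\label{lem:border}
We have $a_k\asymp k^2$. Moreover:
\begin{itemize}
\item[(a)] $\|w(B(\alpha,g))\|_{L^2}\leq k^K\gamma_k\,(1+|\alpha|+|g|)^4$.
\item[(b)] If $k\to\infty$, $\alpha=o(\sqrt k)$ and $|g|^2\leq(1+o(1))k$, then
$\EE\,w(B(\alpha,g))\leq(1+o(1))\,a_k\gamma_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=1,2$ let $\Omega_j(\alpha,g)=\|\omega(\adj B(\alpha,g))\|_{L^j}$.
It depends on $g$ only through $|g|$. For $s>0$ and $E=\mathrm{diag}(1,s,\ldots,s)$ we have
$$ \adj B(\alpha,g)=\adj B(0,g)+\alpha\,(0\oplus\adj B_{k-1}),
\qquad \adj B(0,sg)=E\,\adj B(0,g)\,E . $$
The second identity implies, for all $g$ and $g'$,
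$$ \min(1,|g'|^2/k)\;\Omega_j(0,g)\,\leq\,\max(1,|g|^2/k)\;\Omega_j(0,g'). $$
Average over a standard Gaussian $g'$. Since $\Omega_j$ is convex in $\alpha$, Jensen's inequality gives
$\EE\,\Omega_j(0,g')\leq\|\omega(\adj B_k)\|_{L^j}$. With the first identity, we obtain
\begin{equation}\label{eq:border}
\Omega_j(\alpha,g)\,\leq\,\frac{\max(1,|g|^2/k)}{\EE\min(1,\chi^2_{k-1}/k)}\,\|\omega(\adj B_k)\|_{L^j}
\,+\,|\alpha|\,\|\omega(\adj B_{k-1})\|_{L^j}.
\end{equation}

To prove (a), bound $\|B\|^2$ by the sum of the squared entries. The entries of $\adj B$ are polynomials of
degree less than $k$ in Gaussian variables. By the Hermite recursion, multiplying a polynomial of degree $m$
by a standard Gaussian coordinate raises its $L^2$ norm by a factor at most $2\sqrt{m+1}$.
So (a) follows from \eqref{eq:border} and Lemma~\ref{lem:goe}.

We have $\EE\|B_k\|=(2+o(1))\sqrt k$. By Gaussian concentration, a deviation of $k^{1/4}$ from the mean
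has probability at most $2e^{-\sqrt k/K}$. By (a), this event contributes a negligible amount to $\EE\,w$.
Hence $a_k\gamma_k=(2+o(1))\,k\,\EE\,\omega(\adj B_k)$, and $a_k\asymp k^2$.

In (b), the inequality \eqref{eq:border} gives $\Omega_1(\alpha,g)\leq(1+o(1))\,\EE\,\omega(\adj B_k)$,
because $\gamma_{k-1}/\gamma_k\asymp k^{-1/2}$. The number $\EE\|B(0,g)\|$ is a nondecreasing
$1$-Lipschitz function of $|g|$, and its Gaussian average is at most $\EE\|B_k\|$.
Thus $\EE\|B(\alpha,g)\|\leq(2+o(1))\sqrt k$. We conclude by concentration and (a), as before.
\end{proof}

Now let $A$ be a GOE matrix of size $n$, and let $J$ be an independent standard Gaussian
$(c-1)\times n$ matrix. Put $N=n+c-1$ and $\kappa=\sqrt{1-1/d}$. Our Hessians will be the $N\times N$ matrices
\begin{equation}\label{eq:H0}
H_0\,=\,\begin{pmatrix}\kappa A&J^T\\ J&0\end{pmatrix}.
\end{equation}
Let $B$ be the restriction of the quadratic form $A$ to $T=\ker J$. Given $J$, it is a GOE matrix of size $k$.
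For $c=1$, the matrix $J$ is absent and $B=A$. Linear algebra gives
\begin{equation}\label{eq:schur}
|\det H_0|=\kappa^k\det(JJ^T)\,|\det B|,\qquad\sigma(J)\geq\sigma(H_0),\qquad\sigma(\kappa B)\geq\sigma(H_0).
\end{equation}
For the last inequality, note that each $v\in T$ extends to a vector that $H_0$ maps to $(\kappa Bv,0)$.
The determinant of $JJ^T$ is a product of independent variables $\chi^2_{k+1},\ldots,\chi^2_n$. So
\begin{equation}\label{eq:wishart}
\EE\det(JJ^T)=n!/k!,\qquad\|\det(JJ^T)\|_{L^4}\leq n^K\,n!/k!.
\end{equation}
We set $\Delta=\kappa^k\gamma_k\,n!/k!$.

\begin{lemma}\label{lem:block}
We have $\|\det(H_0-z)\|_{L^2}\leq n^K\Delta$ for $|z|\leq1/n$, and
$\PP(\sigma(H_0)\leq s)\leq n^Ks^{1/5}$.
\end{lemma}

\begin{proof}
Expand $\det(H_0-z)$ in the diagonal entries of the lower right block. There is one term for each
matrix $J_1$ obtained by deleting rows of $J$. If $j$ rows are deleted, this term is
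$\pm z^j\det(J_1J_1^T)\det(\kappa A|_{\ker J_1}-z)$. By \eqref{eq:wishart} and Lemma~\ref{lem:goe}, its
$L^2$ norm is at most $n^K|z|^j\Delta$. Summing costs a factor $(1+|z|)^{c-1}\leq e$.

Let $m=\max(1,\|A\|,1/\sigma(B),1/\sigma(J))$. Back substitution in the decomposition
$T\oplus T^\perp\oplus\RR^{c-1}$ shows that $\|H_0^{-1}\|\leq Km^5$.
It remains to see that $\PP(m>1/s)\leq n^Ks$. For $\|A\|$ this is Markov's inequality, and for $B$ it is
Lemma~\ref{lem:goe}. Finally, $\sqrt c\,\sigma(J)$ is at least the smallest distance from a row of $J$ to the
span of the other rows. Each of these distances is a $\chi_{k+1}$ variable.
\end{proof}

\section{Small Cells and Thin Necks}\label{s:4}

From now on we dilate by the factor $\sqrt d$. Thus $X$ lies in the sphere $\Sph$ of radius $\sqrt d$,
and $f(x)$ stands for $f(x/\sqrt d)$. The predicted size of the reach becomes
$$ R_0\,=\,\sqrt{d/\Lambda}\,=\,(\kappa\,a_kV)^{-1/2}. $$
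We put $\ell=n\log d$. Then $n\leq\ell$, and $n+d\to\infty$ is equivalent to $\ell\to\infty$.
The quotient of Gamma values in $V$, including the factor $\sqrt\pi$, is at least one. Hence
$V\geq(d-1)^{n/2}\geq e^{\ell/4}$.
The symbol $\poly$ denotes a quantity bounded by a fixed power of $\ell$.
It is negligible compared to any positive power of $V$.

Singular points of $X$ are detected by the Lagrangian
$$ F(x,\xi)\,=\,\xi\cdot f(x)\qquad\text{on the $N$-dimensional manifold}\qquad M\,=\,\Sph\times S^{c-1}. $$
Fix $p=(x,\xi)$, and let $\pr$ be the projection of $\RR^c$ onto $\xi^\perp$.
The gradient of $F$ is $(\xi^TDf(x),\pr f(x))$, where $Df$ is the derivative along $\Sph$.
The Riemannian Hessian equals
$$ H(p)\,=\,H_0(p)-F(p), $$
where $H_0$ has the form \eqref{eq:H0}, with $J=\pr Df(x)$. Moving $x$ to a coordinate axis and reading off
coefficients, one sees that $F(p)$, $\nabla F(p)$, $A$ and $J$ are independent. The first two are standard
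Gaussian, and $A$ and $J$ are as in Section~\ref{s:3}. The unit sphere $S^j$ has volume
$2(2\pi)^{(j+1)/2}/\gamma_j$, and $\gamma_j\gamma_{j+1}=2\sqrt{2\pi}\,j!$. This explains the definition of $V$:
\begin{equation}\label{eq:V}
\vol(M)\,(2\pi)^{-(N+1)/2}\,\Delta\,=\,4V .
\end{equation}

Let $L$ be the maximum of $1$ and the operator norms $\|\nabla^jF(p)\|$, for $p\in M$ and $0\leq j\leq3$.

\begin{lemma}\label{lem:L}
For $s\geq0$ we have $\PP(L>K\sqrt\ell+s)\leq e^{-s^2/K}$.
\end{lemma}

\begin{proof}
The covariance of $F$ is $\langle\xi,\xi'\rangle(\langle x,x'\rangle/d)^d$. So its derivatives of order at
most four, along unit vectors, have variance at most $K$. The derivatives of order at most three form a Gaussian
process indexed by a point and three unit tangent vectors. In the canonical metric, this index set is covered
by $(Kd/\epsilon)^{Kn}$ balls of radius $\epsilon\leq 1$. Dudley's bound gives $\EE L\leq K\sqrt\ell$.
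The Borell--TIS inequality gives the tail; see \cite{AT} for both.
\end{proof}

\begin{lemma}\label{lem:cell}
For each $x\in X$ there is $\xi\in S^{c-1}$ with $|\nabla F(x,\xi)|\leq4L\,r_X(x)$.
\end{lemma}

\begin{proof}
Choose $\xi$ such that $s=|\nabla F(x,\xi)|$ equals $\sigma(Df(x))$. Write $x'\in X$ as $\exp_xh$, with
$|h|\leq\frac\pi2|x'-x|$. Taylor's formula gives $|Df(x)h|\leq L|h|^2/2$, so $\dist(h,T_xX)\leq L|h|^2/(2s)$.
The part of $x'-x$ tangent to $\Sph$ is $h$ times a factor in $[0,1]$. The radial part has length
$|x'-x|^2/(2\sqrt d)$. Hence $1/r(x,x')\leq\pi^2L/(4s)+1\leq4L/s$.
\end{proof}

So small cells come from small gradients. A net argument for small gradients would lose a factor exponential
in $n$, which we cannot afford when $d$ is fixed. We use a smoothed count of critical points instead.

\begin{proposition}\label{prop:small}
Let $\tau>0$, $L_0\geq1$ and $0<\eta\leq\infty$. Consider the event that $L\leq L_0$ and that some $p\in M$ satisfies
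$$ F(p)=0,\qquad|\nabla F(p)|\leq\tau/\sqrt N,\qquad\sigma(H(p))\leq\eta . $$
Its probability is at most $(nL_0)^K\,V\tau^2\,\min(1,\eta+\sqrt\tau)^{1/10}$.
\end{proposition}

\begin{proof}
Put $b=(2L_0N^{3/2}\tau)^{1/2}$. If $b>1/(nN)$, then $\tau$ is at least a fixed negative power of $nL_0$, and
the bound exceeds one for large $K$. So assume $b\leq1/(nN)$. Let $|H|=(H^2)^{1/2}$, and define
$$ \mathcal I\,=\,\int_M\frac{e^{-|\nabla F|^2/2\tau^2}}{(2\pi\tau^2)^{N/2}}\;\det(|H|+b)\;
\mathbf 1\Bigl\{\sigma(H)\leq\eta+b,\ \ |F|\leq\frac{16N\tau^2}{\sigma(H)+b}\Bigr\}. $$

We first show that $\mathcal I\geq1/K$ on our event. Let $P=|H(p)|+b$. Consider the points $p'=\exp_ph$, where
$h=\tau P^{-1}z$ and $|z|\leq2\sqrt N$. The choice of $b$ gives $L|h|\leq b/N$ and $L|h|^2/2\leq\tau/\sqrt N$.
By Taylor's formula along the geodesic,
$$ |\nabla F(p')|\,\leq\,\tau\bigl(|z|+2/\sqrt N\bigr)\,\leq\,4\tau\sqrt N,
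\qquad|F(p')|\,\leq\,4\tau\sqrt N\,|h|\,\leq\,\frac{8N\tau^2}{\sigma(H(p))+b}. $$
The eigenvalues of $H(p')$ differ from those of $H(p)$ by at most $b/N$. So the indicator equals one at $p'$, and
$\det(|H(p')|+b)\geq(1-1/N)^N\det P$. The Jacobian of $\exp_p$ is at least $1/2$, since $|h|\leq1/N$.
Changing variables to $z$ leaves a standard Gaussian integral over $|z|\leq2\sqrt N$, up to a constant factor.
Thus $\mathcal I\geq1/K$.

Next we bound $\EE\,\mathcal I$. The first factor in the integrand is independent of the rest, and its mean is at
most $(2\pi)^{-N/2}$. Where the indicator is nonzero we have $|F|\leq b/N$. So we may replace $H$ by $H_0$, at
the price of constant factors. We integrate over $F$, which is independent of $H_0$, and we use \eqref{eq:V}:
$$ \EE\,\mathcal I\,\leq\,\frac{KN\tau^2V}{\Delta}\;
\EE\Bigl[\frac{\det(|H_0|+b)}{\sigma(H_0)+b}\;\mathbf 1\{\sigma(H_0)\leq\eta+2b\}\Bigr]. $$
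The fraction increases with $b$. At $b=1/(nN)$ it is at most $e\,nN\,|\det(H_0-\mathrm i/n)|$, because
$|\lambda|+1/(nN)\leq(1+1/N)|\lambda-\mathrm i/n|$ for real $\lambda$. Now apply Cauchy--Schwarz,
Lemma~\ref{lem:block} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $L_0=K(\ell+\log(1/t))^{1/2}$, so that $\PP(L>L_0)\leq t^2$. Suppose that $L\leq L_0$ and $\reach(X)\leq tR_0$.
By Lemma~\ref{lem:cell}, the event of Proposition~\ref{prop:small} occurs with $\eta=\infty$ and
$\tau=8L_0\sqrt N\,tR_0$. Since $VR_0^2\leq K$, the theorem follows.
\end{proof}

The rest of this section is deterministic, with $\ell\to\infty$.
Suppose that $L\leq\poly$ and $\sigma(H(p))\geq1/\poly$. We record two standard facts.
\begin{itemize}
\item[(N)] If $|\nabla F(p)|\leq V^{-1/4}$, then Newton's method in normal coordinates yields a critical point $p^*$ with
$\dist(p,p^*)\leq\poly\cdot|\nabla F(p)|$ and $|F(p^*)-F(p)|\leq\poly\cdot|\nabla F(p)|^2$.
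It is the only critical point in a ball of radius $1/\poly$ around $p$.
\item[(S)] Let $H_0$ have the form \eqref{eq:H0}, with $\|H_0\|\leq\poly$ and $\|H_0^{-1}\|\leq\poly$.
Changing $A$ and $J$ by $O(V^{-1/4})$ multiplies $\det(JJ^T)$, $\det B$ and each eigenvalue of $B$ by $1+o(1)$.
This follows from \eqref{eq:schur}. Also, $\det(H_0-y)=(1+o(1))\det H_0$ for $|y|\leq V^{-1/4}$.
\end{itemize}
Near a critical point with a small value $y$, the variety resembles a quadric. We shall see that
the reach of this quadric is
$$ \rho(y,B)\,=\,\Bigl(\frac{2\,|y|\;\lambda_+(-\mathrm{sgn}(y)B)}{\kappa\,\|B\|^2}\Bigr)^{1/2}. $$

\begin{lemma}[Thin necks]\label{lem:neck}
Suppose $L\leq\poly$. Let $p=(x_0,\xi)$ be a critical point with $\sigma(H(p))\geq1/\poly$, whose value $y=F(p)$
satisfies $V^{-4/3}\leq|y|\leq\poly/V$. Put $\delta=V^{-0.46}$. The infimum of $r(x,x')$, over distinct points
$x,x'\in X$ within distance $\delta$ of $x_0$, equals $(1+o(1))\,\rho(y,B(p))$.
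\end{lemma}

\begin{proof}
Changing the sign of $\xi$, we may assume $y<0$. By \eqref{eq:schur} we have $\sigma(J)\geq1/\poly$.
So, within distance $1/\poly$ of $x_0$, the equations $\pr f=0$ define a graph over $T$ inside $\Sph$.
Let $\Psi$ be its parametrization. Then $\Psi(0)=x_0$, the map $D\Psi(0)$ is the inclusion of $T$, and
the derivatives of $\Psi$ up to order three are at most $\poly$. Locally, $X$ is the image of the zero set of
$\psi=\xi\cdot f\circ\Psi$. Put $Q=\kappa B$. Since $\xi\cdot f$ is critical at $x_0$, the Hessian of $\psi$ at $0$
is $Q-y$. For $|v|\leq\delta$ we get
$$ \psi(v)=y+\tfrac12v^TQv+O(\poly\cdot\delta^3),\quad
\nabla\psi(v)=Qv+O(\poly\cdot\delta^2),\quad\nabla^2\psi(v)=Q+O(\poly\cdot\delta). $$
Every zero $v$ therefore satisfies $v^TQv=(2+o(1))|y|$. If $\lambda_+(Q)=\infty$, there are no zeros, and we are done.
Otherwise $Q^2\succeq\lambda_+(Q)\,Q$, and hence
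\begin{equation}\label{eq:grad}
|\nabla\psi(v)|\,\geq\,(1-o(1))\sqrt{2|y|\,\lambda_+(Q)}\,.
\end{equation}

Let $v$ and $v'=v+se$ be two zeros, with $|e|=1$. Taylor's formula gives
$2|\nabla\psi(v)\cdot e|=|s|\,(|e^TQe|+O(\poly\cdot\delta))$. The map $D\Psi(v)$ distorts lengths by a factor $1+o(1)$, and
$\Psi(v')-\Psi(v)=s\,D\Psi(v)e+O(\poly\cdot s^2)$. Thus
\begin{equation}\label{eq:quot}
\frac1{r(\Psi(v),\Psi(v'))}\,=\,(1+o(1))\,\frac{|e^TQe|+O(\poly\cdot\delta)}{|\nabla\psi(v)|}\,+\,O(\poly).
\end{equation}
Since $\rho(y,B)\leq\poly\cdot V^{-1/2}$, the last term is negligible. By \eqref{eq:grad}, the right hand side is at
most $(1+o(1))/\rho(y,B)$.

Conversely, the eigenline of $\lambda_+(Q)$ contains a zero $v$ with $|v|\leq\poly\cdot V^{-1/2}$, by the intermediate
value theorem. At this zero, \eqref{eq:grad} is asymptotically an equality. Choose a unit vector $e$ with
$|e^TQe|=(1-o(1))\|Q\|$ and $\nabla\psi(v)\cdot e\neq0$. Along the line $v+se$, the second derivative of $\psi$ is
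$(1+o(1))\,e^TQe$. So there is another zero, with $0<|s|\leq3|\nabla\psi(v)|/\|Q\|\leq4|v|$.
For this pair, \eqref{eq:quot} equals $(1+o(1))/\rho(y,B)$.
\end{proof}

\section{Counting Critical Points}\label{s:5}

Fix constants $C_1$ and $C_2\geq C_1+5$, with $C_1$ large. Put $\eta=\ell^{-C_1}$ and $\varepsilon=\ell^{C_2}/V$.
Let $\cC$ be the set of critical points $p$ of $F$ such that
\begin{equation}\label{eq:relevant}
|F(p)|\leq2\varepsilon\ell,\qquad\sigma(H_0(p))\geq\eta,\qquad\|H_0(p)\|\leq2\ell .
\end{equation}
We identify the four points $(\pm x,\pm\xi)$. Let $\varphi$ be the standard normal density.
We give $p\in\cC$ the weight
$$ \pi_p\,=\,\frac{W(B(p))}{a_kV\varepsilon}\;\varphi\Bigl(\frac{F(p)}{\varepsilon}\Bigr),
\qquad\text{where}\qquad W(B)\,=\,\frac{w(B)}{|\det B|}. $$
By \eqref{eq:schur} and \eqref{eq:relevant}, we have $\eta/2\leq W\leq K\ell^2/\eta$. In particular, $\pi_p\leq K\ell^{-3}$.

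Consider two points $p=(x,\xi)$ and $p'=(x',\xi')$. We choose signs so that the angle $\theta$ between
$x$ and $x'$ is at most $\pi/2$. Put $q=\cos\theta$ and $s=\langle\xi,\xi'\rangle$.
We call the pair \emph{far} if $q^{d-1}\leq\ell^{-2/3}$, and \emph{near} otherwise.

\begin{proposition}\label{prop:count}
As $\ell\to\infty$, the sum $\sum_{p\in\cC}\pi_p$ converges to $1$ in probability.
With probability tending to one, $|\cC|\leq\poly$ and all pairs of distinct points in $\cC$ are far.
\end{proposition}

The proof is a second moment computation. We prepare it by describing the joint law at $p$ and $p'$, for $\theta>0$.
For this description only, we return to the unit sphere. Let $\Pi$ be the plane spanned by $x$ and $x'$, and let $U=\Pi^\perp$.
For $z\in\Pi$ and $u\in U$, write
$$ f(z+u)\,=\,f^0(z)+\sqrt d\,\sum_iu_if^i(z)+\tfrac12\sqrt{d(d-1)}\,\sum_{i,j}u_iu_jf^{ij}(z)+O(|u|^3). $$
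The components of $f^0$, $f^i$, $f^{ij}=f^{ji}$ for $i<j$, and $f^{ii}/\sqrt2$ are independent binary Kostlan forms.
Let $e\in\Pi$ be a unit vector orthogonal to $x$. The pair $(F,\nabla F)(p)$ consists of
$f^0(x)$, $\,\xi\cdot\partial_ef^0(x)/\sqrt d\,$ and the numbers $\xi\cdot f^i(x)$.
The columns of $J$ are $\pr\partial_ef^0(x)/\sqrt d$ and the vectors $\pr f^i(x)$. Finally,
$$ A=\begin{pmatrix}\alpha&g^T\\ g&G\end{pmatrix},\qquad
\alpha=\frac{\xi\cdot\partial_e^2f^0(x)}{\sqrt{d(d-1)}},\qquad
g_i=\frac{\xi\cdot\partial_ef^i(x)}{\sqrt{d-1}},\qquad G_{ij}=\xi\cdot f^{ij}(x). $$
Primes denote the same objects at $p'$.

Let $\Sigma$ be the $4\times4$ covariance matrix of the values and normalized first derivatives, at $x$ and $x'$,
of one component of $f^0$. Its diagonal $2\times 2$ blocks are identity matrices. Up to sign, its other entries are
$q^d$, $\,\sqrt d\,q^{d-1}\sin\theta\,$ and $\,q^d-(d-1)q^{d-2}\sin^2\theta$. Put $\zeta=(d-1)\log(1/q)$.
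A direct computation gives
$$ \det\Sigma\,=\,4e^{-2\zeta}\Bigl(\sinh^2\zeta-(d-1)^2\sinh^2\frac{\zeta}{d-1}\Bigr). $$
Since $d-1\geq2$, power series show that
$\sinh\zeta-(d-1)\sinh\frac\zeta{d-1}\geq\frac34(\sinh\zeta-\zeta)$. Also $\zeta\geq d\theta^2/3$. Therefore
\begin{equation}\label{eq:Sigma}
\sigma(\Sigma)\geq1/\poly\qquad\text{whenever}\qquad\sqrt d\,\theta\geq1/\poly .
\end{equation}
The off-diagonal entries of $\Sigma$ are at most $K(1+\zeta)e^{-\zeta/2}$. So $\Sigma=I+O(\ell^{-1/4})$ for far pairs.

The joint covariance of $(F,\nabla F)$ at $p$ and $p'$ is block diagonal. The components of $f^0$ in the span of $\xi,\xi'$
give a block of size at most six, whose eigenvalues are at least $\sigma(\Sigma)$. Each other component of $f^0$ gives a
$2\times2$ block with correlation $q^d$. Each $f^i$ gives a $2\times2$ block with correlation $sq^{d-1}$.
So the joint density is at most $(2\pi)^{-(N+1)}Z$, where
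\begin{equation}\label{eq:Z}
Z\,=\,\sigma(\Sigma)^{-3}\,(1-q^{2d})^{-\max(c-2,0)/2}\,(1-s^2q^{2d-2})^{-(n-1)/2}.
\end{equation}
For far pairs, $nq^{2d-2}\leq\ell^{-1/3}$, and hence $Z=1+o(1)$.

We now turn to the Hessians. Put $\Phi=\det(JJ^T)\,w(B)$, so that
$$ |\det H_0|\,W(B)=\kappa^k\Phi,\qquad\bar\Phi:=\EE\,\Phi=\kappa^{-k}a_k\Delta . $$
Let $\EE_0$ denote the expectation given that $F$ and $\nabla F$ vanish at both $p$ and $p'$.
For cubics, the rows $g$ and $g'$ stay strongly correlated even when $x\perp x'$.
This is why we need Lemma~\ref{lem:border}.

\begin{lemma}\label{lem:pair}
We always have $\EE_0[\Phi\Phi']\leq n^K\bar\Phi^2$. Uniformly over far pairs,
$\EE_0[\Phi\Phi']\leq(1+o(1))\,\bar\Phi^2$.
\end{lemma}

\begin{proof}
For $c\geq 2$, choose orthonormal bases of $\xi^\perp$ and $\xi'^\perp$ that differ only in their first vectors.
For $c=1$, statements about $J$ are vacuous. The description above shows that the conditional law is centered Gaussian, with
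the following properties.
\begin{itemize}
\item[(i)] $G$ and $G'$ are GOE matrices with entrywise correlation $sq^{d-2}$. The pair $(G,G')$ is independent
of $\mathcal D=(J,\alpha,g,J',\alpha',g')$.
\item[(ii)] The pairs of corresponding entries of $J$ and $J'$ are independent. The variances are at most $1$, with
equality outside the first row and column. For far pairs, all variances are $1-O(\ell^{-1/2})$, and the correlation
in each pair is $O(\ell^{-1/4})$.
\item[(iii)] Write the first row of $J$ as $(j_0,j)$, with $j\in U$. The pairs $(g_i,j_i)$ are identically distributed.
These pairs, the pair $(\alpha,j_0)$ and the other rows of $J$ are independent.
\end{itemize}
The function $\det(JJ^T)$ is a sum of squared minors, so it is convex in each entry. By (ii) and Jensen's inequality,
its $L^1$ and $L^4$ norms are at most those in \eqref{eq:wishart}.

Given $\mathcal D$, choose a hyperplane $T_0$ of $T$ that lies in $U$. Write its unit normal in $T$ as
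$ae+bu$, where $a^2+b^2=1$ and $u\in U$ is a unit vector. If $b\neq0$ then $u\perp T_0$.
The matrix $B$ has lower block $G|_{T_0}$. This block is independent of the corner and the rest of the first row, which are
\begin{equation}\label{eq:row}
\hat\alpha=a^2\alpha+2ab\,g\cdot u+b^2u^TGu,\qquad\hat g=(a\,g+b\,Gu)|_{T_0}.
\end{equation}
So Lemma~\ref{lem:border}(a) gives
\begin{equation}\label{eq:crude}
\EE_0[\,w(B)^2\mid\mathcal D\,]^{1/2}\,\leq\,n^Ka_k\gamma_k\,(1+|\alpha|+|g|)^4 .
\end{equation}
The first assertion follows by Cauchy--Schwarz.

For the second assertion we may pass to subsequences. Suppose first that $n$ and $c$ are fixed, so $d\to\infty$.
The covariances between the $2$-jets at $p$ and $p'$ are then at most $K(1+\zeta)^2e^{-\zeta/2}$, which tends to zero.
The function $\Phi$ of $(A,J)$ extends continuously by zero to matrices $J$ of lower rank, and it has polynomial growth.
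Hence $\EE_0[\Phi\Phi']\to\bar\Phi^2$.

From now on let $n\to\infty$. We call an event \emph{overwhelming} if it fails with probability $O(n^{-C})$ for every $C$.
Nelson's inequality \cite{Nel} states that $\EE[hh']\leq\|h\|_{L^{1+\beta}}\|h'\|_{L^{1+\beta}}$ for nonnegative functions of two Gaussian
vectors whose coordinate pairs are independent, with correlations at most $\beta$ in absolute value.
Interpolating between $L^1$ and $L^2$, we obtain the following for $\beta=O(\ell^{-1/4})$:
\begin{itemize}
\item[($\ast$)] If $h$ and $h'$ have means at most $m$ and $L^2$ norms at most $n^Km$, then $\EE[hh']\leq(1+o(1))\,m^2$.
\end{itemize}
By (ii) and ($\ast$), we have $\EE_0[\det(JJ^T)\det(J'J'^T)]\leq(1+o(1))(n!/k!)^2$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\EE_0[\,w(B)\,w(B')\mid\mathcal D\,]\,\leq\,(1+o(1))\,(a_k\gamma_k)^2
\end{equation}
on an overwhelming event. Indeed, the complement contributes $o(\bar\Phi^2)$, by \eqref{eq:crude} and H\"older's inequality.

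By (ii) and (iii), we can write $g=\mu j+g^*$. Here $\mu$ is a bounded number, and $g^*$ is independent of $J$, with independent
entries of equal variance at most $1$. The first row of $J$ vanishes on $T$. Hence $B$ does not change if we replace
$(\alpha,g)$ by $(\alpha^*,g^*)$, where $\alpha^*=\alpha-2\mu j_0$. We make this replacement in \eqref{eq:row}.
Since $T_0$ and $u$ depend only on $J$, the following bounds are overwhelming, and so are their analogues at $p'$:
$$ |\alpha^*|\leq\log n,\qquad|g^*\cdot u|\leq\log n,\qquad\bigl|g^*|_{T_0}\bigr|\leq\sqrt k+\log n,\qquad|\alpha|+|g|\leq n . $$
We assume these bounds, and we distinguish two cases.

Suppose that $k>(\log n)^3$. Given $\mathcal D$, it is overwhelming that $|\hat\alpha|\leq K\log n=o(\sqrt k)$ and
$|\hat g|^2\leq(1+o(1))k$. By Lemma~\ref{lem:border}(b) and \eqref{eq:crude}, the conditional mean of $w(B)$ is at most
$(1+o(1))a_k\gamma_k$. The same holds for $B'$. Now ($\ast$), applied to $G$ and $G'$, gives \eqref{eq:goal}.

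Suppose that $k\leq(\log n)^3$. If $J$ were standard Gaussian, then $T$ would be a uniform random $k$-plane, and
$|a|\leq n^{-2/5}$ would be overwhelming. By (ii), the squared deviations of the variances from $1$ add up to $O(n/\ell)=O(1)$.
So the density of $J$ with respect to the standard law is bounded in $L^2$. Hence $|a|\leq n^{-2/5}$ is still overwhelming, and
so is $|a'|\leq n^{-2/5}$. On this event, \eqref{eq:row} and (i) show that the conditional law of $(B,B')$ is Gaussian,
with means and covariances within $O(n^{-1/3})$ of those of two independent GOE matrices. The dimension is at most a power of $\log n$.
So the ratio of the two densities is $1+O(n^{-1/4})$ in $L^2$. Since $\|w(B_k)\|_{L^2}\leq k^Ka_k\gamma_k$,
Cauchy--Schwarz gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\Theta=\sum_{p\in\cC}\pi_p$. The Kac--Rice formula \cite[Chapter 6]{AW}, together with (S) and \eqref{eq:V}, gives
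$$ \EE\,\Theta\,=\,(1+o(1))\;\EE\bigl[\,\Phi\,\mathbf 1\{\sigma(H_0)\geq\eta,\ \|H_0\|\leq2\ell\}\bigr]\,/\,\bar\Phi . $$
We have $\|\Phi\|_{L^2}\leq n^K\bar\Phi$. By Lemmas~\ref{lem:block} and~\ref{lem:L}, we conclude that $\EE\,\Theta\to1$ if $C_1$ is large.
Since $W\geq\eta/2$, the same formula gives $\EE|\cC|\leq\poly$.

Suppose that $L\leq\ell$. We claim that distinct points of $\cC$ satisfy $\sqrt d\,\theta\geq1/\poly$.
Choose signs with $s\geq0$. Since $p$ and $p'$ are critical,
$$ \eta\,|\pr\xi'|\,\leq\,|J^T\pr\xi'|\,=\,|\xi'^TDf(x)|\,\leq\,\ell\sqrt d\,\theta . $$
So $\dist(p,p')\leq\poly\cdot\sqrt d\,\theta$, and the claim follows from (N). We call pairs that satisfy this lower bound \emph{separated}.

Let $\mathcal P\subset M\times M$ be a set of separated pairs, invariant under the sign changes. We apply the Kac--Rice formula
to pairs. By \eqref{eq:Sigma}, conditioning on values $|F(p)|,|F(p')|\leq2\varepsilon\ell$ instead of zero shifts
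$(H_0,H_0')$ by at most $\poly/V$. On the event \eqref{eq:relevant}, this changes $|\det H|\,W(B)$ by a factor $1+o(1)$, by (S).
With \eqref{eq:V} and \eqref{eq:Z}, we get
\begin{equation}\label{eq:KR2}
\EE\sum_{(p,p')\in\cC^2\cap\mathcal P}\pi_p\pi_{p'}\,\,\leq\,\,
\frac{1+o(1)}{\vol(M)^2}\int_{\mathcal P}Z\;\frac{\EE_0[\Phi\Phi']}{\bar\Phi^2}.
\end{equation}
The expected number of pairs in $\cC^2\cap\mathcal P$ obeys the same bound, with an extra factor $\poly$.
For the set of far pairs, \eqref{eq:KR2} is at most $1+o(1)$, by Lemma~\ref{lem:pair}.

Now take the set of separated near pairs. For uniform points of $M$, the angle $\theta$ has density at most
$K\sqrt n\,(1-q^2)^{(n-1)/2}$. For $c\geq2$, the angle between $\xi$ and $\xi'$ has density at most $K\sqrt c\,(1-s^2)^{(c-2)/2}$.
The number $1-s^2q^{2d-2}$ in \eqref{eq:Z} is at least $1-s^2$ and at least $1-q^{2d-2}$. The first bound cancels
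the factor in $s$. Using also \eqref{eq:Sigma} and Lemma~\ref{lem:pair}, we see that \eqref{eq:KR2} is at most
$$ \poly\cdot\sup\Bigl(\frac{1-q^2}{1-q^{2d-2}}\Bigr)^{(n-1)/2}\,=\,\,\poly\cdot\sup\,\bigl(1+q^2+\cdots+q^{2d-4}\bigr)^{-(n-1)/2}. $$
The supremum is over $q^{d-1}>\ell^{-2/3}$. There, the sum is at least $1+\ell^{-2/3}$ and at least $(d-1)\ell^{-4/3}$.
If $d\geq\ell^3$, the second bound exceeds $\sqrt d$, and the supremum is at most $e^{-\ell/8}$. If $d<\ell^3$, then
$n\geq\ell/(3\log\ell)$, and the first bound makes the supremum at most $\exp(-\ell^{1/4})$.
So the expected number of separated near pairs in $\cC$ tends to zero. Since $\PP(L>\ell)\to0$, this proves the second sentence of the proposition.

Let $\Theta_0$ be the sum of $\pi_p$ over those $p\in\cC$ that are far from all other points of $\cC$.
B\'ezout's theorem gives $|\cC|\leq e^{K\ell}$, while $\PP(L>\ell)\leq e^{-\ell^2/K}$. Together with the previous paragraph, this shows
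$\EE(\Theta-\Theta_0)\to0$. Hence $\EE\,\Theta_0\to1$. The bound for far pairs and $\pi_p\leq K\ell^{-3}$ give
$\EE\,\Theta_0^2\leq1+o(1)$. So $\Theta_0$ and $\Theta$ converge to $1$ in probability.
\end{proof}

\begin{remark}[The discriminant]\label{rem:disc}
With probability tending to one, $\cC$ contains a point $p=(x,\xi)$. Let $\hat x=x/|x|$.
Subtracting $F(p)\,\xi\,\langle\hat x,\cdot\rangle^d$ from the original system $f$ makes it singular at $\hat x$.
So the Bombieri--Weyl distance from $f$ to the discriminant is at most $\poly/V\leq\poly\cdot D^{-1/2}$.
A lower bound for the reach that is linear in this distance thus misses the exponent $1/4$.
The reason is visible in Lemma~\ref{lem:neck}: the width of a neck grows like the square root of the critical value.
\end{remark}

\section{A Poisson Limit}\label{s:6}

We now add a small independent system to $f$. This barely moves the points of $\cC$ and their Hessians,
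but it makes their critical values almost independent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde f$ be an independent copy of $f$, with Lagrangian $\tilde F$. Put $F^*=F+\varepsilon\tilde F$, and let $X^*$ be the
zero set of $f+\varepsilon\tilde f$. Then $F^*/\sqrt{1+\varepsilon^2}$ has the law of $F$, and $X^*$ has the law of $X$.
By Lemma~\ref{lem:L}, we may assume that the derivatives of $F$, $\tilde F$ and $F^*$ up to order three are bounded by $\ell$.
Fix $t_0>0$. We prove the theorem for $t<t_0$.

We first choose the constants. Apply Proposition~\ref{prop:small} to $F^*/\sqrt{1+\varepsilon^2}$, with $L_0=\ell$ and $\tau=4\ell\sqrt N\,t_0R_0$.
If $C_1$ is large, the following holds with probability tending to one: every point where $F^*=0$ and $|\nabla F^*|\leq4\ell t_0R_0$
has $\sigma(\nabla^2F^*)\geq2\eta$. By (N), such a point lies within $\poly\cdot V^{-1/2}$ of a critical point of $F^*$
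whose value is at most $\ell^{C}/V$ in modulus. Here $C$ depends only on $C_1$. We take $C_2=\max(C,C_1+5)$.

Let $\cC$ be the set from Section~\ref{s:5} for the unperturbed function $F$. Choose a representative for each of its points, and put
$$ y_p=F(p)+\varepsilon\tilde F(p),\qquad\rho_p=\rho(y_p,B(p)). $$
Given $F$, the density of $y_p$ is at most $1/\varepsilon\leq V$. Since $|\cC|\leq\poly$, we may assume that $|y_p|\geq V^{-5/4}$ for all $p\in\cC$.
We claim that then
\begin{equation}\label{eq:min}
\min\bigl(\reach(X^*),\,t_0R_0\bigr)\,=\,(1+o(1))\,\min\Bigl(\min_{p\in\cC}\rho_p,\ t_0R_0\Bigr).
\end{equation}

Let $p\in\cC$. We have $|\nabla F^*(p)|\leq\varepsilon\ell$. By (N), there is a critical point $p^*$ of $F^*$ within $\poly/V$ of $p$, and
$F^*(p^*)=y_p+O(\poly/V^2)=(1+o(1))y_p$. By Lemma~\ref{lem:neck} and (S), the infimum of $r(x,x')$ on the neck at $p^*$ is $(1+o(1))\rho_p$.
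This proves the inequality $\leq$ in \eqref{eq:min}.

Conversely, let $x,x'\in X^*$ satisfy $r(x,x')<t_0R_0$. Then $|x'-x|<2t_0R_0$, by \eqref{eq:federer}.
By Lemma~\ref{lem:cell} and our choice of constants, there is a critical point $p^*$ of $F^*$ whose first coordinate is within
$\poly\cdot V^{-1/2}$ of $x$ and $x'$. It satisfies $|F^*(p^*)|\leq\varepsilon$ and $\sigma(\nabla^2F^*(p^*))\geq(2-o(1))\eta$.
Now apply (N) to $F$ at $p^*$. This gives a critical point $p$ of $F$ within $\poly/V$ of $p^*$, and $p$ satisfies \eqref{eq:relevant}.
So $x$ and $x'$ lie on one of the necks of the previous paragraph. Hence $r(x,x')\geq(1-o(1))\rho_p$, and \eqref{eq:min} is proved.

It remains to find the law of $\min_p\rho_p$. We condition on $F$. By Proposition~\ref{prop:count}, we may assume that
$\sum_p\pi_p=1+o(1)$ and that all pairs in $\cC$ are far. Let $\mathcal E_p$ be the event $\rho_p\leq tR_0$.
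It says that $y_p$ lies in an interval that contains $0$ and has length
$$ \kappa\,t^2R_0^2\cdot\frac{\|B\|^2}{2}\Bigl(\frac1{\lambda_+(B)}+\frac1{\lambda_+(-B)}\Bigr)
\,=\,\frac{t^2\,W(B)}{a_kV}\,\leq\,Kt^2\ell^{-3}\varepsilon . $$
Since $|F(p)|\leq2\varepsilon\ell$, the density of $y_p$ varies by a factor $1+o(1)$ on this interval. Therefore
$$ \PP(\mathcal E_p\mid F)\,=\,(1+o(1))\,t^2\pi_p . $$
The points with $|F(p)|>\varepsilon\log\ell$ have total weight at most $\poly\cdot e^{-(\log\ell)^2/2}=o(1)$. We discard them.
Fix $j$, and take $j$ distinct points among the others. The values of $\tilde F$ at these points have covariance matrix $I+O(\ell^{-2/3})$.
On the events $\mathcal E_p$ these values are $O(\log\ell)$. There, their joint density is $1+o(1)$ times the product of the marginal densities.

So the $j$-th factorial moment of the number of events $\mathcal E_p$ that occur is $(1+o(1))\,t^{2j}$ times the sum of
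$\pi_{p_1}\cdots\pi_{p_j}$ over distinct points. This sum tends to $1$, because $\sum_p\pi_p\to1$ and $\max_p\pi_p\to0$.
The number of events thus converges to a Poisson variable with mean $t^2$. In particular,
$\PP(\min_p\rho_p>tR_0)\to e^{-t^2}$. Since this limit is continuous in $t$, equation \eqref{eq:min} gives
$\PP(\reach(X^*)>tR_0)\to e^{-t^2}$. Undoing the dilation by $\sqrt d$ completes the proof.
\end{proof}

We close with the limits of these results. The forms have a common degree, and they follow the Kostlan distribution.
Other ensembles, such as those of \cite{LT}, are not covered. Quadrics are excluded as well: for $d=2$ the matrix $\Sigma$ is singular,
and $D$ need not be exponentially large in $n$. It would be interesting to know whether the fourth root law holds for intersections of many quadrics,
and for random sections of the varieties of low rank matrices whose Voronoi cells are described in \cite{CRSW}.

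\end{document}
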